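\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\usepackage{thm-restate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\sgn}{sgn}

\title{Bisections with several cuts and the exact range of Langerman's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
One hyperplane suffices to halve $d$ masses in $\R^d$.
Langerman conjectured that the chessboard coloring of $n$ hyperplanes can halve $dn$ masses, and Schnider proved a relaxed version in which each mass may ignore one hyperplane.
We study the largest number $M(d,n)$ of masses that can always be halved exactly.

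We show that for all $d$ and $n$ this number equals the $\Z_2$-index of the space of chessboard colorings.
In other words, whenever the Borsuk-Ulam-type statement behind the problem fails, there are masses that cannot be bisected.

It follows that Langerman's conjecture holds if and only if $n=1$ or $d$ is a power of two.
We further prove that $M(2^a+1,n)=2^an+1$ for $a\geq1$, so that $M(3,n)=2n+1$, that $M(d,2)$ is the embedding dimension of $\RP^d$ for $d\geq16$, and that $M(d,n)\geq dn-O(\log d)$ for every fixed $n$.
\end{abstract}

\section{Introduction}

By the Ham-Sandwich theorem (see e.g.\ \cite{Matousek}), a single hyperplane can halve $d$ given mass distributions in $\R^d$.
Here a \emph{mass distribution}, or \emph{mass}, is a finite nonzero Borel measure that vanishes on hyperplanes.
With more cuts one expects to halve more masses.
The cells of a hyperplane arrangement can be colored with two colors so that cells with a common facet get different colors.
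The arrangement \emph{bisects} a mass if the two color classes have equal measure.
We write $M(d,n)$ for the largest $m$ such that any $m$ masses in $\R^d$ are simultaneously bisected by some arrangement of at most $n$ hyperplanes.
Small balls around $dn+1$ points in general position show that $M(d,n)\leq dn$.
The following conjecture of Langerman is recorded in \cite{BPS}.

\begin{conjecture}
\label{Conj:langerman}
For all $d,n\geq1$ we have $M(d,n)=dn$.
\end{conjecture}

Schnider \cite{Schnider} approached this conjecture together with Ham-Sandwich cuts in subspaces.
His results on subspaces were later sharpened by Axelrod-Freed and Sober\'on \cite{AFS}.
Our starting point is his theorem on several cuts, which reaches the conjectured number of masses in a relaxed setting.

\begin{theorem}[Schnider {\cite[Theorem 4]{Schnider}}]
\label{Thm:almost}
For any $dn$ masses in $\R^d$ there is an arrangement $\mathcal{L}$ of $n$ hyperplanes such that each mass is bisected by $\mathcal{L}$ or by $\mathcal{L}$ with one hyperplane removed.
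\end{theorem}

Less is known about exact bisections.
Let $2^a\leq d<2^{a+1}$.
After the case $d=n=2$ was settled by Barba, Pilz and Schnider \cite{BPS}, Hubard and Karasev \cite{HK} showed that $M(d,n)\geq 2^an$, which proves the conjecture for $d=2^a$.
Blagojevi\'c, Dimitrijevi\'c Blagojevi\'c, Karasev and Kliem \cite{BDKK} obtained $M(d,n)\geq 2^a(n-1)+d$ for odd $n$.
In the other direction, Hubard and Sober\'on \cite{HS} recently found six masses in $\R^3$ that two planes cannot bisect, and asked whether the parity condition behind the positive results is necessary.
To our knowledge, $(d,n)=(3,2)$ is the only case in which the conjecture was known to fail.
For the related problem of equipartitions by hyperplanes, counterexamples were recently given by Sober\'on \cite{Soberon} and Frick \cite{Frick}.

The positive results all rest on a topological statement.
Oriented hyperplanes are parametrized by $S^d$, and we call a continuous map $f:(S^d)^n\to\R^m$ a \emph{test map} if
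\begin{enumerate}
\item[(1)] $f$ is invariant under permutations of its arguments;
\item[(2)] $f(-u_1,u_2,\ldots,u_n)=-f(u_1,u_2,\ldots,u_n)$;
\item[(3)] $f(u,u,u_3,\ldots,u_n)$ does not depend on $u$.
\end{enumerate}
Let $I(d,n)$ be the largest $m$ for which every test map to $\R^m$ has a zero.
The imbalances of $m$ masses form a test map, so $M(d,n)\geq I(d,n)$.
Test maps coming from masses are very special, and so a test map without zeros does not by itself give a counterexample.
Our main result says that nevertheless nothing is lost in this reduction.

\begin{restatable}{theorem}{thmMain}
\label{Thm:main}
For all $d,n\geq1$ we have $M(d,n)=I(d,n)$.
Moreover, there are $I(d,n)+1$ masses in $\R^d$, with bounded densities and compact supports, that no arrangement of at most $n$ hyperplanes bisects simultaneously.
\end{restatable}

This will be proved in Sections \ref{Sec:space} to \ref{Sec:realize}.
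As a first application we determine exactly when the relaxation in Theorem \ref{Thm:almost} can be dropped.
This also answers the question of Hubard and Sober\'on for hyperplanes with unrestricted directions.

\begin{restatable}{theorem}{thmLangerman}
\label{Thm:langerman}
We have $M(d,n)=dn$ if and only if $n=1$ or $d$ is a power of two.
\end{restatable}

In odd dimensions the conjecture is off by a number of masses that is linear in $n$, and in infinitely many of them we find the exact answer.

\begin{restatable}{theorem}{thmOdd}
\label{Thm:odd}
If $d\geq3$ is odd, then $M(d,n)\leq(d-1)n+1$.
If $d=2^a+1$ with $a\geq1$, then equality holds for every $n$.
\end{restatable}

For example, $n$ planes can always bisect $2n+1$ masses in $\R^3$, but not always $2n+2$.
For odd $n$ the lower bound in Theorem \ref{Thm:odd} is that of \cite{BDKK}, while for even $n$ it appears to be new.
Both theorems are proved in Section \ref{Sec:langerman}.

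We do not obtain a closed formula for $M(d,n)$ in general.
The next result, proved in Section \ref{Sec:two}, shows that already for two cuts such a formula would solve the classical embedding problem for real projective spaces, which is open.

\begin{restatable}{theorem}{thmTwo}
\label{Thm:two}
For $d\geq16$, the number $M(d,2)$ is the least $m$ such that $\RP^d$ embeds smoothly in $\R^m$.
\end{restatable}

Finally, the earlier lower bounds can be as small as roughly half or two thirds of $dn$.
In Section \ref{Sec:high} we show that for a fixed number of cuts, the relaxation in Theorem \ref{Thm:almost} can be dropped at the cost of only logarithmically many masses.

\begin{restatable}{theorem}{thmHigh}
\label{Thm:high}
For all $d,n\geq1$ we have $M(d,n)\geq dn-2^{n+2}n^3\lceil\log_2d\rceil$.
\end{restatable}

The construction behind Theorem \ref{Thm:main} is elementary.
It is inspired by Kolmogorov's proof of his superposition theorem \cite{Kolmogorov}, where generic weights encode the position of a point and unreliable copies of the code are outvoted.
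For the tools from homotopy theory and for characteristic classes we refer to \cite{Hatcher, Milnor}.
All maps are continuous unless stated otherwise.
The case $n=1$ of our theorems is given by the Borsuk-Ulam theorem, so from now on $n\geq2$.

\section{The space of chessboard colorings}
\label{Sec:space}

We identify $\R^d$ with the open upper hemisphere of $S^d$ by central projection.
Hyperplanes become great spheres, and using the equator amounts to using one cut less.
Let $\lambda$ be the uniform probability measure on the upper hemisphere and let $\|\cdot\|$ be the norm of $L^1(\lambda)$.
For $u\in(S^d)^n$ put
\[ \chi_u(x):=\sgn\prod_{i=1}^n\langle u_i,x\rangle,\qquad T=T_{d,n}:=\{\chi_u\mid u\in(S^d)^n\}\subset L^1(\lambda). \]
Since $\chi_u(-x)=(-1)^n\chi_u(x)$, nothing is lost by restricting to the hemisphere.
The map $u\mapsto\chi_u$ is Lipschitz, so $T$ is a compact quotient of $(S^d)^n$.
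A map $f$ on $T$ is \emph{odd} if $f(-\chi)=-f(\chi)$.
Every odd map to $\R^m$ is a uniform limit of odd Lipschitz maps.

Let $H(\chi)$ be the set of great spheres across which $\chi$ changes sign.
These are the ones that occur an odd number of times among the $u_i^\perp$, and they determine $\chi$ up to sign.
Hence $\chi_u=\chi_v$ if and only if $u$ can be turned into $v$ by permuting entries, negating two entries, and replacing a pair of equal entries by another such pair.
So test maps are the same as odd maps on $T$, and $I(d,n)$ is the $\Z_2$-index of $T$, the least $r$ for which there is an odd map $T\to S^r$.
Restricting test maps shows that $I(d,n)$ is nondecreasing in $d$.

A \emph{charge} is a finite signed Borel measure $\nu$ on $\R^d$ such that $|\nu|$ vanishes on hyperplanes.
It defines an odd function
\[ F_\nu(\chi):=\int\chi\,d\nu \]
on $T$, which is continuous by dominated convergence.
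A mass $\mu$ is bisected by $\chi$ if and only if $F_\mu(\chi)=0$.
For $\rho\in L^\infty(\lambda)$ we write $F_\rho$ for $F_{\rho\lambda}$, and we note that $F_\rho$ is Lipschitz.

\begin{lemma}
\label{Lem:smooth}
If $\nu$ is a compactly supported charge, then $F_\nu$ is a uniform limit of functions $F_\rho$ with $\rho\in L^\infty(\lambda)$.
If $\nu$ is a mass, we may require $\inf\rho>0$.
\end{lemma}

\begin{proof}
Convolve $\nu$ with the uniform probability measure on a ball of radius $\delta$.
This changes $F_\nu$ by at most $2n\sup_h|\nu|(h^\delta)$, where $h^\delta$ is the $\delta$-neighborhood of the hyperplane $h$.
The supremum tends to $0$ with $\delta$, as the hyperplanes meeting a fixed ball form a compact set.
For the last claim, add a small multiple of $\lambda$.
\end{proof}

The quotient $X=X_{d,n}:=T/\pm1$ is the truncated symmetric product of $\RP^d$.
The quotient of a compact semialgebraic set by a closed semialgebraic equivalence relation is semialgebraic, with a semialgebraic quotient map \cite{Brumfiel}.
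Thus $X$ can be triangulated so that any given closed semialgebraic subset is a subcomplex \cite{BCR}.
The open set $B\subset X$ where $|H(\chi)|=n$ is the unordered configuration space of $n$ points in $\RP^d$, a connected manifold of dimension $dn$.
Its complement has dimension $d(n-2)\leq dn-2$.
Therefore
\begin{equation}
\label{Eq:top}
H^{dn}(X;G)\cong H^{dn}_c(B;G)\quad\text{for } G=\Z,\Z_2.
\end{equation}
Let $L$ be the line bundle associated with the double cover $T\to X$, and let $w:=w_1(L)$.
Odd maps $T\to\R^m$ are sections of the $m$-fold Whitney sum $mL$.
The count in the following lemma is due to Hubard and Karasev \cite{HK}.

\begin{lemma}
\label{Lem:parity}
We have $w^{dn}\neq0$ if and only if $d$ is a power of two.
In particular, $2I(d,n)\geq(d+1)n$ for all $d$.
\end{lemma}

\begin{proof}
Take $dn$ disjoint arcs of the moment curve $\gamma(t)=(t,\ldots,t^d)$, each with the measure $dt$.
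They define a section of $dnL$.
A hyperplane meets $\gamma$ in at most $d$ points, so at a zero every arc is crossed exactly once, at its midpoint.
The zeros thus correspond to the partitions of the $dn$ midpoints into $n$ sets of size $d$, and their number is
\[ \frac{(dn)!}{d!^n\,n!}=\prod_{j=1}^n\binom{jd-1}{d-1}. \]
They lie in $B$, and they are nondegenerate because the $dn$ crossing parameters are local coordinates.
By \eqref{Eq:top}, $w^{dn}\in H^{dn}(X;\Z_2)\cong\Z_2$ is the parity of this number.
If $d$ is a power of two, all factors are odd by Lucas' theorem.
Otherwise $\binom{2d-1}{d-1}=\frac12\binom{2d}{d}$ is even.
Finally, for $2^a\leq d<2^{a+1}$ we get $I(d,n)\geq I(2^a,n)\geq2^an\geq(d+1)n/2$.
\end{proof}

\section{Choosing the first mass}
\label{Sec:first}

The construction in the next section produces charges.
To turn them into masses, we need one positive measure to start from.
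We use the following standard equivariant form of the Freudenthal theorem (compare \cite{CF}).

\begin{lemma}
\label{Lem:desuspend}
Let $r\geq2$ and let $Z$ be a finite free $\Z_2$-complex of dimension at most $2r-3$.
If some odd map $Z\to S^r$ is null-homotopic, then there is an odd map $Z\to S^{r-1}$.
\end{lemma}

\begin{proof}
Let $K_t$, $t\in[0,1]$, be a homotopy from the odd map to the north pole $e$.
Let $\Omega$ be the space of paths $\omega:[-1,1]\to S^r$ from $-e$ to $e$, with the involution $\omega(t)\mapsto-\omega(-t)$.
Assign to $z\in Z$ the path that equals $K_t(z)$ for $t\geq0$ and $-K_{-t}(-z)$ for $t\leq0$.
This is an equivariant map $Z\to\Omega$.
The meridians form an invariant copy of the antipodal sphere $S^{r-1}$ in $\Omega$, and the pair $(\Omega,S^{r-1})$ is $(2r-3)$-connected by the Freudenthal theorem.
We can thus deform the map equivariantly into $S^{r-1}$, one orbit of cells at a time.
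\end{proof}

\begin{lemma}
\label{Lem:first}
Let $r=I(d,n)$.
There is an odd map $T\to\R^{r+1}$ without zeros whose first coordinate is $F_\rho$ for some $\rho\in L^\infty(\lambda)$ with $\inf\rho>0$.
\end{lemma}

\begin{proof}
Let $\mu$ be the measure $dt$ on the arc $\gamma([0,1])$ of the moment curve, and let $Z:=F_\mu^{-1}(0)$.
The function $F_\mu$ is semialgebraic, being an alternating sum of roots of polynomials.
It does not vanish on an open set, since for generic $u$ a single root can be moved on its own.
So $Z$ is a free $\Z_2$-complex, and $\dim Z\leq dn-1\leq2r-3$ by Lemma \ref{Lem:parity}.

Let $g:T\to S^r$ be odd and Lipschitz.
For a step function $\sigma:[0,1]\to\{\pm1\}$ with at most $d$ sign changes, the vector $(\int_0^1\sigma(t)t^k\,dt)_{k=0}^d$ is nonzero, because $\sigma$ is the sign of a polynomial of degree at most $d$.
Let $\theta(\sigma)\in S^d$ be its normalization.
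For $v\in S^d$ put $\sigma_v(t):=\sgn\langle v,(\gamma(t),1)\rangle$.

For $\chi\in Z$ and $s\in[0,1]$, let $\phi=\phi_{\chi,s}:[0,1]\to[0,1]$ be the nondecreasing surjection with slope $2/(2-s)$ where $\chi\circ\gamma=1$ and slope $2(1-s)/(2-s)$ where $\chi\circ\gamma=-1$.
For $\chi=\chi_u\in Z$ define
\[ g_s(\chi):=g(\chi_v),\quad\text{where } v_i:=\theta(\sigma_{u_i}\circ\phi^{-1}). \]
The function $\sigma_{u_i}\circ\phi^{-1}$ is defined at all but finitely many points and has at most $d$ sign changes.
Its moments $\int\sigma_{u_i}\phi^k\phi'\,dt$ are continuous in $(u,s)$.
The same odd map of $S^d$ is applied to every $u_i$, so $g_s(\chi)$ does not depend on the choice of $u$.
Thus $g_s:Z\to S^r$ is a homotopy, and $g_0$ is odd because $\phi_{\chi,0}$ is the identity.

For $s=1$ the intervals where $\chi\circ\gamma=-1$ are collapsed, so the product of the functions $\sigma_{u_i}\circ\phi^{-1}$ equals $1$.
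Every sign change is then shared by at least two of them, and there are at most $dn/2$ such points in total.
Hence $g_1(Z)$ is covered by finitely many Lipschitz images of simplices of dimension at most $dn/2<r$.
So $g_1$ misses a point, and $g_0$ is null-homotopic.

Lemma \ref{Lem:desuspend} gives an odd map $Z\to S^{r-1}$.
Extend it to a map $T\to\R^r$ and let $f$ be the odd part of the extension.
Then $(F_\mu,f)$ has no zeros, and we conclude with Lemma \ref{Lem:smooth}.
\end{proof}

\section{From test maps to masses}
\label{Sec:realize}

We begin with an outline.
The coordinates of a map without zeros will be replaced by charges one at a time.
To replace a coordinate $g$, it is enough to find a charge $\nu$ such that $F_\nu$ has the sign of $g$ wherever the other $r$ coordinates vanish.
We first modify these $r$ coordinates, using one color class of short weighted arcs for each of them, so that at a common zero the arrangement crosses arcs of every color.
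If a color is crossed only once, the exact position of the crossing encodes the correct sign, and a charge on the arcs can read it and cast a vote.
A color that is crossed several times may cast a wrong vote.
However, there are at most $dn<2r$ crossings, and we will see that the correct votes win.

This needs three lemmas.
The first one puts the common zeros in general position.

\begin{lemma}
\label{Lem:independent}
Let $d\geq2$ and $2r\geq(d+1)n$, and let $f:T\to\R^r$ be odd and Lipschitz.
There are arbitrarily small $\pi_1,\ldots,\pi_r\in L^\infty(\lambda)$ such that any finitely many zeros of $f^\pi:=(f_j+F_{\pi_j})_{j=1}^r$, no two of them equal or opposite, are linearly independent.
\end{lemma}

\begin{proof}
Call a locally Lipschitz map $\tau\mapsto(\chi_1(\tau),\ldots,\chi_k(\tau))\in T^k$ a \emph{small family} if it is defined on a smooth manifold of dimension less than $rk$.
We claim that for all $\pi$ outside a meagre subset of $L^\infty(\lambda)^r$, no member of a given small family consists of $k$ linearly independent zeros of $f^\pi$.

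The set of $\tau$ for which the $\chi_i(\tau)$ are independent is open.
Cover it by countably many compact balls $K$, each with functions $\phi_1,\ldots,\phi_k\in L^\infty(\lambda)$ such that the matrix $(F_{\phi_l}(\chi_i(\tau)))_{i,l}$ is invertible on $K$.
The set of $\pi$ for which no $\tau\in K$ gives $k$ zeros is open by compactness.
To see that it is dense, fix $\pi$.
For each $\tau\in K$ there is exactly one $c\in\R^{rk}$ such that adding $\sum_lc_{jl}\phi_l$ to each $\pi_j$ makes all $\chi_i(\tau)$ zeros.
This $c$ is a Lipschitz function of $\tau$, so these vectors form a null set in $\R^{rk}$.
The claim follows.

By Baire's theorem, it remains to find finitely many small families for each $N$ such that every minimal linear dependence $\sum_{i=1}^Nc_i\chi_i=0$, with no two $\chi_i$ equal or opposite, contains an independent member of one of them.
Note that $N\geq3$.
Let $h$ belong to one of the sets $H(\chi_i)$, and let $\chi_i^h$ be the limit of $\chi_i$ on $h$ from a fixed side.
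Comparing the two sides of $h$ gives
\[ \sum_{i:\,h\in H(\chi_i)}c_i\chi_i^h=0 \]
almost everywhere on $h$.
In particular, $h$ belongs to at least two of the sets.
We distinguish two cases.

The first case is that some $h$ belongs to exactly two sets, $H(\chi_i)$ and $H(\chi_j)$.
Then $\chi_i^h\chi_j^h$ is constant.
So the other members of these two sets, at most $2n-2$ when counted with multiplicity, can be split into pairs that have the same intersection with $h$.
We need $d$ parameters for $h$, and $d+1$ for each pair, whose second member lies in the pencil spanned by $h$ and the first.
Thus the independent pair $(\chi_i,\chi_j)$ lies in one of finitely many families of dimension at most $d+(n-1)(d+1)<2r$.

The second case is that every $h$ belongs to at least three sets.
Then at most $nN/3$ great spheres occur.
So the independent tuple $(\chi_1,\ldots,\chi_{N-1})$ lies in one of finitely many families of dimension at most $dnN/3\leq dn(N-1)/2<r(N-1)$.
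\end{proof}

\begin{lemma}
\label{Lem:arcs}
Given finitely many nonempty open sets $O_\alpha\subset\R^d$, there are polynomial arcs $\gamma_\alpha:[-1,1]\to O_\alpha$ such that for every hyperplane $h$ at most $d$ pairs $(\alpha,\tau)$ satisfy $\gamma_\alpha(\tau)\in h$.
\end{lemma}

\begin{proof}
Take polynomial curves $p_\alpha$ of degree at most $d$ with $p_\alpha(0)\in O_\alpha$.
For integers $m_\alpha\geq0$ with sum $d+1$, consider the derivatives of $(p_\alpha,1)$ at $0$ of the orders $0,\ldots,m_\alpha-1$.
These $d+1$ vectors are independent if the $p_\alpha$ are shifts $t\mapsto\gamma(t+t_\alpha)$ of the moment curve with distinct $t_\alpha$.
Hence for generic $p_\alpha$ they are independent for all choices of $(m_\alpha)$.
Put $\gamma_\alpha(\tau):=p_\alpha(\kappa\tau)$.
If the claim failed for a sequence $\kappa\to0$, then by compactness and Rolle's theorem some unit vector would be orthogonal to one of these bases, which is impossible.
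\end{proof}

The third lemma provides the voting rule.
Its proof resembles the use of subadditive functions in integer programming \cite{GJ}.
Summands may be repeated in all sums below.

\begin{lemma}
\label{Lem:vote}
Let $A\subset\R$ and $W\subset\R\setminus\{0\}$ be finite.
Assume that no sum of at least one and at most $2r$ elements of $A$ lies in $\{0\}\cup W\cup-W$.
Then there is an odd Lipschitz function $\Psi:\R\to[-1,1]$ that vanishes on $W$ and satisfies
\[ t_1+\dots+t_s\in A\quad\Longrightarrow\quad\Psi(t_1)+\dots+\Psi(t_s)\geq2-s-\frac1r. \]
\end{lemma}

\begin{proof}
For $\eta>0$ define
\[ P(t):=\inf\Big\{\frac Nr+\frac{|t+a_1+\dots+a_N|}{\eta}\ \Big|\ N\geq0,\ a_1,\ldots,a_N\in A\Big\}. \]
This function is nonnegative, subadditive and Lipschitz, and $P(-a)\leq1/r$ for $a\in A$.
If $t\in A\cup W\cup-W$, then by assumption the finitely many sums $t+a_1+\dots+a_N$ with $N<2r$ are nonzero.
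So we can choose $\eta$ such that $P\geq2$ on $A\cup W\cup-W$.
Put $q:=\min(P,1)$ and $\Psi(t):=q(t)-q(-t)$.
Then $\Psi$ is odd and vanishes on $W$.

Let $t_1+\dots+t_s=a\in A$, so that $\sum P(t_i)\geq2$.
If the number of indices with $P(t_i)>1$ is not exactly one, then $\sum q(t_i)\geq2$, and therefore $\sum\Psi(t_i)\geq2-s$.
Otherwise, let $i=1$ be the only such index.
From $-t_1=-a+t_2+\dots+t_s$ we get $q(-t_1)\leq\frac1r+\sum_{i\geq2}q(t_i)$, and hence
\[ \sum_i\Psi(t_i)=1+\sum_{i\geq2}q(t_i)-q(-t_1)-\sum_{i\geq2}q(-t_i)\geq1-\frac1r-(s-1). \qedhere \]
\end{proof}

We say that an odd map $T\to\R^{r+1}$ is \emph{$k$-realized} if it has no zeros and its first $k$ coordinates are $F_{\rho_1},\ldots,F_{\rho_k}$, where $\rho_j\in L^\infty(\lambda)$ and $\inf\rho_1>0$.

\begin{lemma}
\label{Lem:replace}
Let $d\geq2$, $2r\geq(d+1)n$ and $1\leq k\leq r$.
If there is a $k$-realized map $T\to\R^{r+1}$, then there is a $(k+1)$-realized one.
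\end{lemma}

\begin{proof}
Write the map as $(f_1,\ldots,f_r,g)$.
Having no zeros is preserved under small uniform perturbations.
So we may assume that $f=(f_1,\ldots,f_r)$ is Lipschitz, and then that its zeros are independent as in Lemma \ref{Lem:independent}.
If $f$ has no zeros, we replace $g$ by $F_1$ and reorder.
Otherwise, consider the compact set $Z^+$ of zeros of $f$ at which $g>0$.
It contains no opposite pair, so no nonempty sum of its elements vanishes.
By compactness there are $c>0$ and a closed neighborhood $U$ of $Z^+$ such that
\begin{equation}
\label{Eq:nosum}
\|\chi_1+\dots+\chi_N\|\geq c\quad\text{for all } \chi_1,\ldots,\chi_N\in U \text{ and } 1\leq N\leq2r.
\end{equation}
In particular, $U\cap-U=\emptyset$.
Choose $\xi>0$ such that $\max_j|f_j(\chi)|\leq\xi$ implies $\chi\in U\cup-U$.

\medskip\noindent\emph{The arcs.}
Let $\delta>0$ be small in terms of the data chosen so far.
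Divide a large cube into small closed cubes $Q$, and call $Q$ \emph{clean} for $\chi$ if it meets no member of $H(\chi)$.
We can arrange that $\lambda(Q)\leq\delta$ for all $Q$ and that, for every $\chi$, the clean cubes have total $\lambda$-measure at least $1-\delta$.
Using Lemma \ref{Lem:arcs}, choose an arc $\gamma_{j,Q}$ inside $Q$ for every $Q$ and every \emph{color} $j\in\{1,\ldots,r\}$.
Each arc will receive a weight $w_{j,Q}\neq0$.

For $\chi\in T$, a \emph{crossing} of color $j$ is a parameter $\tau\in(-1,1)$ at which one of the step functions $\chi\circ\gamma_{j,Q}$ changes sign.
If $\varepsilon$ is the sign just before $\tau$, we call $\varepsilon w_{j,Q}\tau$ the \emph{value} of the crossing.
There are at most $dn$ crossings of all colors together.
Let $b_{j,Q}(\chi)\in\{-1,0,1\}$ be the mean of the first and the last sign on the arc.
For every odd Lipschitz function $\psi$, summation by parts gives
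\begin{equation}
\label{Eq:parts}
\frac12\int_{-1}^1\chi(\gamma_{j,Q}(\tau))\,\psi'(\tau)\,d\tau=b_{j,Q}(\chi)\,\psi(1)+\sum\psi(\varepsilon\tau),
\end{equation}
where the sum runs over the crossings on this arc.
Let $y_{j,Q}(\chi)$ be this quantity for $\psi(\tau)=\tau$.
It is an odd continuous function of $\chi$.
If $Q$ is clean, then $y_{j,Q}(\chi)$ and $b_{j,Q}(\chi)$ both equal the sign of $\chi$ on $Q$.

For each color $j$ we now define the weights, an odd function $f_j'$ and a finite set $A_j\subset\R$ with the following properties:
\begin{enumerate}
\item[(a)] if $f_j'(\chi)=0$, then $|f_j(\chi)|\leq\xi$;
\item[(b)] if $f_j'(\chi)=0$ and $\chi\in U$, then the values of some set of crossings of color $j$ add up to an element of $A_j$;
\item[(c)] no sum of at least one and at most $2r$ elements of $A_j$ equals $0$ or some $\pm w_{j,Q}$.
\end{enumerate}

\medskip\noindent\emph{The colors $j\leq k$.}
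Choose weights that are linearly independent over $\mathbb{Q}$, positive if $j=1$, and such that $\sum_Q|w_{j,Q}-\int_Q\rho_j\,d\lambda|\leq\delta$.
Put
\[ f_j':=\sum_Qw_{j,Q}\,y_{j,Q},\qquad A_j:=\Big\{-\sum_Qw_{j,Q}\,b_{j,Q}(\chi)\ \Big|\ \chi\in U\Big\}. \]
Then $f_j'=F_{\mu_j}$ for a charge $\mu_j$ on the arcs, and $\mu_1$ is a mass.
We have $|f_j'-f_j|\leq\delta+2\delta\|\rho_j\|_\infty$, which gives (a).
Property (b) follows from \eqref{Eq:parts}, using all crossings of color $j$.
For (c), let $\chi_1,\ldots,\chi_N\in U$ with $1\leq N\leq2r$.
By \eqref{Eq:nosum}, their sum is nonzero on a set of measure at least $c/(2r)>(2r+1)\delta$.
So it is nonzero on at least two cubes that are clean for all $\chi_i$.
The integer vector $(\sum_ib_{j,Q}(\chi_i))_Q$ thus has at least two nonzero entries, and (c) follows from the independence of the weights.

\medskip\noindent\emph{The colors $j>k$.}
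Fix an irrational $\vartheta_0\in(0,1)$, and put $w_{j,Q}:=1$ and $A_j:=\vartheta_0+\{-1,0,1\}$.
Then (c) is clear.
Let $\vartheta:T\to[-\vartheta_0,\vartheta_0]$ be an odd map that equals $\vartheta_0$ on $U$, and let
\[ D(\chi):=\min_Q|y_{j,Q}(\chi)-\vartheta(\chi)|. \]
Where $D\neq0$, the sign vector $\sigma(\chi):=(\sgn(y_{j,Q}(\chi)-\vartheta(\chi)))_Q$ is odd and locally constant, and it agrees with $\chi$ on the clean cubes.
So $\sigma(\chi)=\sigma(\chi')$ implies $\|\chi-\chi'\|\leq4\delta$, and thus $|f_j(\chi)-f_j(\chi')|\leq\xi$.
Hence there is an odd function $\bar f$ from sign vectors to $\{\pm1\}$ with $\bar f(\sigma(\chi))=\sgn f_j(\chi)$ whenever $D(\chi)\neq0$ and $|f_j(\chi)|>\xi$.
Put
\[ f_j':=D\cdot(\bar f\circ\sigma)+\sgn(f_j)\max(|f_j|-\xi,0), \]
where the first term is $0$ if $D=0$.
This function is odd and continuous, and its two terms never have opposite signs.
So $f_j'(\chi)=0$ forces $|f_j(\chi)|\leq\xi$ and $D(\chi)=0$.
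This gives (a).
If in addition $\chi\in U$, then $y_{j,Q}(\chi)=\vartheta_0$ for some $Q$.
By \eqref{Eq:parts}, the values of the crossings on that arc add up to $\vartheta_0-b_{j,Q}(\chi)\in A_j$, which gives (b).

\medskip\noindent\emph{The vote.}
By (c), we can apply Lemma \ref{Lem:vote} to $A_j$ and the set of weights of color $j$, and get a function $\Psi_j$.
Let $\nu$ be the charge that is given on each arc $\gamma_{j,Q}$ by $\frac12\psi'(\tau)\,d\tau$, where $\psi(\tau):=\Psi_j(w_{j,Q}\tau)$.
As $\psi(1)=0$, equation \eqref{Eq:parts} shows that $F_\nu(\chi)$ is the sum of $\Psi_j(t)$ over all colors $j$ and the values $t$ of all crossings of color $j$.

Let $\chi\in U$ be a common zero of $f_1',\ldots,f_r'$, with $s_j$ crossings of color $j$.
If the set in (b) has $s$ elements, it contributes at least $2-s-1/r$.
Each of the other $s_j-s$ crossings contributes at least $-1$.
Therefore
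\[ F_\nu(\chi)\geq\sum_{j=1}^r\Big(2-s_j-\frac1r\Big)\geq2r-dn-1\geq n-1>0. \]
By (a), all common zeros lie in $U\cup-U$.
Since $F_\nu$ is odd, the map $(f_1',\ldots,f_r',F_\nu)$ has no zeros.
Applying Lemma \ref{Lem:smooth} to $\mu_1,\ldots,\mu_k,\nu$ and reordering the coordinates gives a $(k+1)$-realized map.
\end{proof}

The main theorem now follows by induction.

\thmMain*

\begin{proof}
We already know that $r:=I(d,n)\leq M(d,n)\leq dn$.
If $d=1$, then $r=n$ by Lemma \ref{Lem:parity}, and $n+1$ disjoint intervals cannot be bisected.
Let $d\geq2$.
Lemma \ref{Lem:first} gives a $1$-realized map $T\to\R^{r+1}$.
By Lemma \ref{Lem:parity} we may apply Lemma \ref{Lem:replace} repeatedly, and we obtain bounded functions $\rho_1,\ldots,\rho_{r+1}$ with $\inf\rho_1>0$ such that the $F_{\rho_j}$ have no common zero.
Adding a large multiple of $\rho_1$ to the other functions makes them positive and creates no common zero.
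Restricting all of them to a large ball changes the $F_{\rho_j}$ arbitrarily little.
The resulting $r+1$ masses cannot be bisected simultaneously.
\end{proof}

\section{Application: Langerman's conjecture}
\label{Sec:langerman}

It remains to study test maps.
For odd $d$, multiplication of complex polynomials gives a map without zeros that satisfies (1) and (2).
For two factors this goes back to Hopf \cite{Hopf}, and Frick \cite{Frick} used a variant of it for equipartitions.
We have to modify the product so that it also satisfies (3).

\begin{lemma}
\label{Lem:poly}
If $d\geq3$ is odd, then there is a test map $(S^d)^n\to\R^{(d-1)n+2}$ without zeros.
\end{lemma}

\begin{proof}
Write $d=2e+1$, and identify $\R^{d+1}$ with the complex polynomials in $z$ of degree at most $e$.
For $0<\epsilon<1$ and unit vectors $u\neq\pm v$ put
\[ K(u,v):=\sgn\langle u,v\rangle\cdot\max\Big(0,\ \frac{\epsilon}{\min(|u-v|,|u+v|)}-1\Big). \]
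This function is continuous, symmetric and odd in each argument.
Call a tuple $(u_1,\ldots,u_m)$ \emph{reduced} if no two entries are equal or opposite.
For such a tuple and a matching $\mathcal{M}$ on $\{1,\ldots,m\}$, possibly partial or empty, let $K_{\mathcal M}:=\prod_{ij\in\mathcal M}K(u_i,u_j)$.
Define
\[ \Phi(u):=\frac{\sum_{\mathcal M}K_{\mathcal M}\,z^{|\mathcal M|}\prod_{i\text{ unmatched}}u_i}{\sum_{\mathcal M}|K_{\mathcal M}|}. \]
This is a polynomial of degree at most $em$, and it is symmetric and odd in each $u_i$.

We first extend $\Phi$ to all tuples.
Let reduced tuples $u$ converge to $u^0$.
After changing signs, we may assume that $u^0$ has no opposite entries, and we group the indices into classes with equal entries.
Then $K$ tends to $+\infty$ within a class and converges between classes.
Suppose that two indices $i,j$ of one class are both not matched within their class by $\mathcal M$.
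Deleting the edges at $i$ and $j$ and adding the edge $ij$ gives a matching $\mathcal M'$ with $|K_{\mathcal M}|=o(|K_{\mathcal M'}|)$, so $\mathcal M$ is negligible.
The other matchings consist of a maximum matching in every class, together with a matching on the leftover indices, of which there is one in each odd class.
The positive total weight of the matchings within classes cancels in the limit.
So $\Phi(u)\to z^l\Phi(u^1)$, where $u^1$ lists the entries of the odd classes once each and has length $m-2l$.
Thus $\Phi$ extends continuously, and the extension satisfies $\Phi(v,v,u_3,\ldots,u_m)=z\,\Phi(u_3,\ldots,u_m)$.
For $m=n$ it is a test map to $\mathbb{C}^{en+1}=\R^{(d-1)n+2}$.

It remains to show that for small $\epsilon$ no reduced tuple of length at most $n$ is a zero.
Otherwise take a sequence of such zeros with $\epsilon\to0$.
Passing to a subsequence and changing signs, we may assume that they converge to a tuple without opposite entries, and we form classes as before.
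Eventually $K=0$ between classes and $K\geq0$ within classes, so $\Phi$ is a product with one factor for each class.
For a class of size $m'$ with limit $v$, a subsequence of the factors converges to
\[ \sum_l\theta_l\,z^lv^{m'-2l}=v^{m'}\sum_l\theta_l\,(z/v^2)^l,\qquad\theta_l\geq0,\quad\sum_l\theta_l=1. \]
This is nonzero, because $z/v^2$ is a nonconstant rational function.
So the limit of $\Phi$ is a product of nonzero polynomials, a contradiction.
\end{proof}

\begin{lemma}
\label{Lem:degree}
If $q\geq2$ is a power of two, then $I(q+1,n)\geq qn+1$.
\end{lemma}

\begin{proof}
Suppose that there is a test map $(S^{q+1})^n\to S^{qn}$.
Its restriction $f$ to $(S^q)^n$ has degree $0$, because $S^q$ is null-homotopic in $S^{q+1}$.
The map $f$ induces a map $\bar f:X_{q,n}\to\RP^{qn}$, which pulls the top class back to $w^{qn}$, and this is nonzero by Lemma \ref{Lem:parity}.
After a homotopy, which lifts to a homotopy of $f$, we may assume that $\bar f$ is simplicial.
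Then the barycenter of a top simplex has an odd number of preimages.
They lie in $B$, and $\bar f$ is a local homeomorphism near each of them.

Let $y\in S^{qn}$ lie above this barycenter.
Then $f^{-1}(y)$ consists of an odd number of free orbits of the group $G$ generated by permutations and by negating two entries.
As $q$ is even, $G$ preserves the orientation of $(S^q)^n$, so each orbit contributes $\pm|G|$ to the degree.
Hence $\deg f$ is an odd multiple of $|G|$, a contradiction.
\end{proof}

\thmOdd*

\begin{proof}
By Theorem \ref{Thm:main}, the upper bound follows from Lemma \ref{Lem:poly}, and the lower bound from Lemma \ref{Lem:degree}.
\end{proof}

\thmLangerman*

\begin{proof}
If $d$ is a power of two, then $M(d,n)=dn$ by Lemma \ref{Lem:parity}.
Assume that it is not, and recall that $n\geq2$.
For odd $d$, Theorem \ref{Thm:odd} gives $M(d,n)\leq dn-n+1<dn$.

Let $d$ be even.
The bundle $dnL$ is orientable and its rank is $\dim X$.
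So it has a nowhere zero section if its Euler class in $H^{dn}(X;\Z)$ vanishes \cite[\S12]{Milnor}.
The manifold $B$ is not orientable, as we can move one point along an orientation-reversing loop of $\RP^d$ that avoids the other points.
By \eqref{Eq:top} we get $H^{dn}(X;\Z)\cong\Z_2$, and reduction modulo $2$ is an isomorphism on this group.
The Euler class reduces to $w^{dn}$, which is zero by Lemma \ref{Lem:parity}.
Thus $I(d,n)<dn$, and Theorem \ref{Thm:main} completes the proof.
\end{proof}

\section{Application: two cuts and projective spaces}
\label{Sec:two}

Let $\ell(d)$ be the least $m$ for which there is an equivariant map from the space of ordered pairs of distinct points of $\RP^d$ to $S^{m-1}$, where $\Z_2$ acts on pairs by swapping.
Building on Haefliger's embedding theorem, Gonz\'alez and Landweber \cite[Theorems 1.3 and 1.4]{GL} showed that for $d\geq16$ this is the least $m$ such that $\RP^d$ embeds smoothly in $\R^m$.
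The change of coordinates in the following proof is also used in their work.

\begin{lemma}
\label{Lem:level}
For all $d$ we have $I(d,2)=\ell(d)$.
\end{lemma}

\begin{proof}
Let $Y$ be the space of ordered pairs of orthogonal lines in $\R^{d+1}$.
Rotating two distinct lines symmetrically in their plane until they are orthogonal is an equivariant retraction onto $Y$.
So $\ell(d)$ is the least $m$ with an odd map $Y\to S^{m-1}$.

The assignment $\chi_{(u,v)}\mapsto(\R(u+v),\R(u-v),\langle u,v\rangle)$ identifies $T_{d,2}$ with the suspension of $Y$, the constant colorings being the two poles.
Negation swaps the two lines and reverses the suspension coordinate.
Suspending an odd map $Y\to S^{\ell(d)-1}$ shows that $I(d,2)\leq\ell(d)$.

Conversely, let $r=I(d,2)$.
The restriction of an odd map $T_{d,2}\to S^r$ to the equator $Y$ is null-homotopic.
We have $r\geq d+1$ by Lemma \ref{Lem:parity}, so $\dim Y=2d-1\leq2r-3$.
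Lemma \ref{Lem:desuspend} now gives $\ell(d)\leq r$.
\end{proof}

\thmTwo*

\begin{proof}
Combine Theorem \ref{Thm:main} and Lemma \ref{Lem:level} with the result of \cite{GL} quoted above.
\end{proof}

The equality $M(d,2)=\ell(d)$ is also useful for small $d$.
For example, the bound $\ell(6)\leq9$ of Rees (see \cite[Section 3]{GL}) yields ten masses in $\R^6$ that two hyperplanes cannot bisect, where Conjecture \ref{Conj:langerman} predicts that twelve can always be bisected.

\section{Application: few cuts in high dimensions}
\label{Sec:high}

To prove Theorem \ref{Thm:high} we replace cohomology modulo $2$ by Brown-Peterson theory $BP$ at the prime $2$.
For $n=2$ this is the approach of Davis' nonimmersion theorem \cite{Davis}.
Recall that $\Lambda:=BP_*=\Z_{(2)}[v_1,v_2,\ldots]$ carries a formal group law, which computes the Euler class of a tensor product of complex line bundles.
Put $c:=2^n-1$ and $J:=(2,v_1,\ldots,v_{n-1})$.
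In the $2$-series $[2](Y)=\sum_{i\geq0}a_iY^{i+1}$ we have $a_0=2$ and $a_c\equiv v_n$ modulo $J$.

Let $x_i\in BP^2((\RP^\infty)^n)$ be the Euler class of the complexified canonical line bundle of the $i$th factor, so that $[2](x_i)=0$.
Let $\beta_k\in BP_{2k+1}(\RP^\infty)$ be the class of $\RP^{2k+1}$ with its standard stably complex structure, and let $\mathcal N$ be the $\Lambda$-span of the products $\beta_{k_1}\times\dots\times\beta_{k_n}$.
The ring $\Lambda[[x_1,\ldots,x_n]]$ acts on $\mathcal N$ by cap products: $x_i$ lowers $k_i$ by one, where $\beta_{-1}=0$.
We use the solution of the Conner-Floyd conjecture (\cite{RW} for odd primes, and \cite{Mitchell, JW} including the prime $2$): \emph{the annihilator in $\Lambda$ of the class $\beta_0\times\dots\times\beta_0$ with $n$ factors is $J$.}

Let $R$ be the quotient of $\Lambda[[x_1,\ldots,x_n]]$ by the annihilator of $\mathcal N$, and let $\mm:=(x_1,\ldots,x_n)$.
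For $S\subseteq\{1,\ldots,n\}$, let $x_S$ be the formal group sum of the $x_i$ with $i\in S$.
The next relation is familiar from Drinfeld's level structures \cite{Drinfeld}.

\begin{lemma}
\label{Lem:two}
In $R$ we have $2\equiv a_c\Delta$ modulo $\mm^{c+1}$, where $\Delta:=\prod_{S\neq\emptyset}\sum_{i\in S}x_i$.
\end{lemma}

\begin{proof}
The module $\mathcal N$ is a quotient of the module of $\Lambda$-linear forms on $\Lambda[[x_1,\ldots,x_n]]$ that vanish on a power of $\mm$.
Every member of a system of formal coordinates acts surjectively on the latter module, hence on $\mathcal N$, and is therefore not a zero divisor in $R$.
This applies to $x_S-x_{S'}$ for $S\neq S'$, since its linear part has a coefficient $\pm1$.
As $[2](x_S)=0$, the $c$ elements $x_S$ with $S\neq\emptyset$ are roots of $[2](Y)/Y$ in $R$.
Divide this series by $\prod_{S\neq\emptyset}(Y-x_S)$ over $\Lambda[[x_1,\ldots,x_n]]$.
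The remainder has degree less than $c$, and it has $c$ roots in $R$ whose differences are not zero divisors.
So it vanishes over $R$, and
\[ [2](Y)/Y=G(Y)\prod_{S\neq\emptyset}(Y-x_S) \]
for some $G\in R[[Y]]$.
Comparing coefficients gives $2=-G(0)\prod x_S$ and $a_c\equiv G(0)$ modulo $\mm$.
The sign does not matter, since $2\in\mm$.
\end{proof}

\thmHigh*

\begin{proof}
We may assume $d\geq2$.
Let $s:=2^{n-1}n\lceil\log_2d\rceil$, and let $p$ be the power of two with $ns\leq p<2ns$.
Let $b$ be the largest multiple of $p$ with $2(b+s)+1\leq d$.
Then $2b\geq d-2p-2s\geq d-5ns$.
It is therefore enough to show that $I(d,n)\geq2nb$, and we may assume $b>0$.

Put $k:=b+s$, $\beta:=\beta_k\times\dots\times\beta_k$ and $z:=x_{\{1,\ldots,n\}}$.
A test map to $\R^{2nb}$ without zeros restricts to a nowhere zero section of a sum of $nb$ complex line bundles over $(\RP^{2k+1})^n$, each with Euler class $z$.
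This would imply $z^{nb}\beta=0$.
We show that $z^{nb}\beta\neq0$.

Write $z=y_1+\dots+y_n$ with $y_i\in x_i(1+\mm)$, and expand $z^{nb}$ by the multinomial theorem.
The term with exponents $b+\delta_i$ annihilates $\beta$ unless all $\delta_i\leq s$.
In that case $|\delta_i|\leq(n-1)s<p$, because $\sum\delta_i=0$.
If $\alpha$ denotes the binary digit sum, the coefficient of this term has $2$-adic valuation $\sum_i\alpha(b+\delta_i)-\alpha(nb)$.
Since $p$ divides $b$, for $0<\delta<p$ we have
\[ \alpha(b+\delta)>\alpha(b)\quad\text{and}\quad\alpha(b-\delta)=\alpha(b-p)+\alpha(p-\delta)\geq\alpha(b). \]
So the valuation is $v:=n\alpha(b)-\alpha(nb)$ if all $\delta_i$ are zero, and it is larger for all other remaining terms.
By Lemma \ref{Lem:two},
\[ z^{nb}\beta\in a_c^v\,\Delta^v(x_1\cdots x_n)^b\,\beta+\mm^{nb+cv+1}\beta. \]

The lexicographically first monomial of $\Delta^v$ is $\prod_ix_i^{2^{n-i}v}$, with coefficient $1$.
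As $v\leq n\lceil\log_2d\rceil$, we have $2^{n-1}v\leq s$, and we can multiply by $\prod_ix_i^{s-2^{n-i}v}$.
This raises the degree of the main term to $nk$.
The only monomial of degree at least $nk$ that does not annihilate $\beta$ is $(x_1\cdots x_n)^k$.
We are left with $a_c^v\cdot\beta_0\times\dots\times\beta_0$.
This is nonzero, because $a_c^v\equiv v_n^v$ modulo $J$ and $v_n^v\notin J$.
\end{proof}

The proof uses only property (2), in each argument, and the bound is void when $n$ is large compared to $\log d$.
We do not know whether $dn-M(d,n)=O(n\log d)$ holds uniformly.
We also do not know whether $dn-M(d,n)$ grows linearly in $n$ when $d$ is even and not a power of two, the first case being $d=6$.
By Theorem \ref{Thm:main}, both are now questions about test maps alone.

\end{document}
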